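\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Amalgams of Demushkin groups and 1-cyclotomicity]{Amalgams of Demushkin groups and 1-cyclotomicity: \\ a short proof via Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. C.~Quadrelli showed that two families of amalgams of Demushkin groups admit no 1-cyclotomic orientation, and hence are not absolute Galois groups. We give a short proof from the definitions. In each family, a homomorphism to a finite Heisenberg group yields a character of a subgroup of index at most $p^2$, and one commutator shows that this character does not lift to a 1-cocycle modulo $p^2$.
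\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. An {\sl orientation} of a pro-$p$ group $G$ is a continuous homomorphism $\theta\colon G\to1+p\Z_p$. We write $\Z_p(\theta)$ for the module $\Z_p$ on which $g\in G$ acts as multiplication by $\theta(g)$. For a closed subgroup $H$ of $G$ and $n\geq1$, reduction modulo $p$ induces a map
\begin{equation}\label{eq:red}
 \rmH^1(H,\Z_p(\theta)/p^n\Z_p(\theta))\longrightarrow\rmH^1(H,\Z/p).
\end{equation}
The pair $(G,\theta)$ is called {\sl Kummerian} if \eqref{eq:red} is onto for $H=G$ and all $n$, and {\sl 1-cyclotomic} if it is onto for all $H$ and all $n$ (see \cite{EQ,QW}).

The purpose of this note is to give a simple proof of the following result of C.~Quadrelli \cite[Thm.~1.1]{Q}. Its last sentence is a refinement supplied by the proof.

\begin{thm}\label{thm:main}
Let $d_1,d_2$ be odd positive integers, and consider the pro-$p$ group
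\[
 G=\langle\:x,y_1,\ldots,y_{d_1},z_1,\ldots,z_{d_2}\:\mid\:r_1=r_2=1\:\rangle
\]
in one of the following two cases:
\begin{itemize}
\item[(1.1.a)] $d_1+d_2\geq4$, and
\[\begin{split}
 r_1&=[x,y_1][y_2,y_3]\cdots[y_{d_1-1},y_{d_1}],\\
 r_2&=[x,z_1][z_2,z_3]\cdots[z_{d_2-1},z_{d_2}];
\end{split}\]
\item[(1.1.b)] $p$ is odd, and
\[\begin{split}
 r_1&=y_1^p[y_1,x][y_2,y_3]\cdots[y_{d_1-1},y_{d_1}],\\
 r_2&=z_1^p[z_1,x][z_2,z_3]\cdots[z_{d_2-1},z_{d_2}].
\end{split}\]
\end{itemize}
Then $(G,\theta)$ is not 1-cyclotomic for any orientation $\theta\colon G\to1+p\Z_p$. More precisely, for every $\theta$ the map \eqref{eq:red} with $n=2$ fails to be onto for some open normal subgroup $H$, of index at most $p^2$ in case {\rm(1.1.a)} and at most $p$ in case {\rm(1.1.b)}.
\end{thm}

These groups are amalgams of two Demushkin groups along $\langle x\rangle$, and their interest comes from Galois theory. If a field $F$ contains a primitive $p$-th root of unity, then by Kummer theory its maximal pro-$p$ Galois group is 1-cyclotomic with respect to the cyclotomic character (see \cite[\S~4]{EQ}). Suppose now that the absolute Galois group of a field $F$ is pro-$p$. Then either $F$ contains such a root, or $F$ has characteristic $p$. In the latter case the group is free pro-$p$ \cite[Ch.~II, \S~2.2]{S}, hence 1-cyclotomic for every orientation \cite[\S~2.2]{QW}. So we recover \cite[Cor.~1.2]{Q}.

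\begin{cor}
A group $G$ as in Theorem~\ref{thm:main} is neither the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity, nor the absolute Galois group of a field.
\end{cor}

The proof in \cite{Q} first determines $\theta$, using Labute's theorem on Demushkin groups and a result on quotients of Kummerian pairs. In case (1.1.a) it then finds a presentation of a subgroup of index $p$, and computes the abelianization of a subgroup of index $p^2$. In case (1.1.b) it describes a subgroup by means of the action on a pro-$p$ tree and Mel'nikov's decomposition theorem. Both cases rely on the group-theoretic criterion for Kummerianity from \cite{EQ}. As noted in \cite{Q}, case (1.1.b) with $d_1=d_2=1$ is also covered by \cite[Prop.~6.5]{BQW}. Other families without a 1-cyclotomic orientation are treated in \cite{Q2,BQ}.

Our proof never determines the structure of a subgroup, and it uses none of these results. To show that \eqref{eq:red} is not onto, one needs only a single character $\varphi\colon H\to\Z/p$ which does not lift. We read off both $H$ and $\varphi$ from a homomorphism to a finite Heisenberg group, chosen so that $\varphi(w)=1$ for a certain commutator $w$. A few lines of computation with the two relations then show that $\varphi$ has no lift modulo $p^2$. For $p=2$, the assumption $\theta(G)\subseteq1+4\Z_2$ used in \cite{Q} is not needed.

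Several ingredients come from earlier work. Finding the orientation by evaluating cocycles on a relation is due to J.~Labute \cite{L}, and Lemma~\ref{lem:lift} is the reduction modulo $p^2$ of standard formulas (cf. \cite[Lemma~6.1]{EQ}). Lifting modulo $p^2$ only is the depth one condition of C.~De Clercq and M.~Florence \cite{DCF}. Representations in unitriangular groups are a familiar tool since W.~Dwyer's work on Massey products \cite{D}. From \cite{Q} we keep the idea of passing to a subgroup that contains $z_1^{-1}y_3$, respectively $z_1^{-1}y_1$, and in case (1.1.a) also the torsion element $[x,y_1]$. What is new here is the use of the Heisenberg characters in place of the description of the subgroups, together with the two computations in Lemmas~\ref{lem:a} and~\ref{lem:b}.

\section{Oriented pro-$p$ groups and cocycles}

\subsection{Notation and preliminaries}\label{ssec:not}
Subgroups are closed, and homomorphisms and cocycles are continuous. A {\sl character} is a homomorphism to $\Z/p$. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and we write $K'$ for the commutator subgroup of $K$.

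If $K$ is normal in $G$, then $K/K'$ is an abelian normal subgroup of $G/K'$. Therefore {\sl the conjugation action of $G$ on $K/K'$ factors through $G/K$}.

\subsection{1-cocycles modulo $p^2$}
For $a\in\Z/p$, the product $pa$ is a well-defined element of $\Z/p^2$, and it vanishes only if $a=0$. An orientation $\theta$ of $G$ determines a character $\chi$ of $G$ by
\[
 \theta(g)\equiv1+p\chi(g)\pmod{p^2}.
\]
Let $\varphi$ be a character of a subgroup $H$. A {\sl lift} of $\varphi$ is a 1-cocycle $c\colon H\to\Z_p(\theta)/p^2\Z_p(\theta)=\Z/p^2$ which reduces to $\varphi$ modulo $p$. For a lift, the cocycle identity $c(gh)=c(g)+\theta(g)c(h)$ reads
\begin{equation}\label{eq:cocycle}
 c(gh)=c(g)+c(h)+p\chi(g)\varphi(h).
\end{equation}
Since $H$ acts trivially on $\Z/p$, the group $\rmH^1(H,\Z/p)$ is the group of characters of $H$. Thus \eqref{eq:red} is onto for $n=2$ exactly when every character of $H$ has a lift.

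\begin{lem}\label{lem:lift}
Let $c$ be a lift of a character $\varphi$ of $H$, and let $g,h\in H$.
\begin{itemize}
\item[(i)] On $K=H\cap\Ker(\chi)$ the map $c$ is a homomorphism, so it vanishes on $K'$.
\item[(ii)] $c([g,h])=p\left(\chi(g)\varphi(h)-\chi(h)\varphi(g)\right)$.
\item[(iii)] If $p$ is odd, then $c(g^p)=p\varphi(g)$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) is immediate from \eqref{eq:cocycle}. Since $gh=hg\cdot[g,h]$ and $\varphi([g,h])=0$, we have $c([g,h])=c(gh)-c(hg)$, and \eqref{eq:cocycle} gives (ii). By induction, $c(g^k)=kc(g)+\binom{k}{2}p\chi(g)\varphi(g)$ for $k\geq1$, which gives (iii).
\end{proof}

\subsection{Heisenberg groups}\label{ssec:heis}
The Heisenberg group $E_m$ is the finite $p$-group of triples $(u,v,s)$, with $u,v\in(\Z/p)^m$ and $s\in\Z/p$, multiplied by the rule
\begin{equation}\label{eq:heis}
 (u,v,s)(u',v',s')=(u+u',\:v+v',\:s+s'+u\cdot v'),
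\end{equation}
where the dot is the standard scalar product. One has
\begin{equation}\label{eq:heiscomm}
 [(u,v,s),(u',v',s')]=(0,0,u\cdot v'-u'\cdot v).
\end{equation}
Also $(u,v,s)^p=(0,0,\binom{p}{2}u\cdot v)$, so $E_m$ has exponent $p$ when $p$ is odd.

Let $\rho\colon G\to E_m$ be a homomorphism. Its second coordinate is a homomorphism $G\to(\Z/p)^m$, with kernel $H$, say. By \eqref{eq:heis}, the third coordinate of $\rho$ restricts to a character $\varphi$ of $H$. We call $H$ and $\varphi$ the subgroup and the character {\sl attached to $\rho$}.

\section{The orientation of $G$}

From now on $G$ is as in Theorem~\ref{thm:main}, and $\theta$ is an orientation of $G$. If some character of $G$ has no lift, then the theorem holds with $H=G$. So {\sl we assume that every character of $G$ has a lift}.

\begin{prop}\label{prop:chi}
One has $\chi(y_i)=\chi(z_j)=0$ for all $i,j$. Moreover $\chi(x)=0$ in case {\rm(1.1.a)}, and $\chi(x)=1$ in case {\rm(1.1.b)}.
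\end{prop}

\begin{proof}
The factors of $r_1$ and $r_2$ are commutators and $p$-th powers. Hence they lie in $\Ker(\chi)$, and a character $\varphi$ of $G$ may take arbitrary values on the generators. Let $c$ be a lift of $\varphi$. By Lemma~\ref{lem:lift}, the equation $c(r_1)=0$ becomes
\begin{align*}
 \chi(x)\varphi(y_1)-\chi(y_1)\varphi(x)+S&=0&&\text{in case (1.1.a)},\\
 (1-\chi(x))\varphi(y_1)+\chi(y_1)\varphi(x)+S&=0&&\text{in case (1.1.b)},
\end{align*}
where $S$ is the sum of the terms $\chi(y_i)\varphi(y_{i+1})-\chi(y_{i+1})\varphi(y_i)$ over the even $i$ with $2\leq i<d_1$. As $\varphi(x),\varphi(y_1),\ldots,\varphi(y_{d_1})$ are arbitrary, their coefficients all vanish. This gives the values of $\chi(x)$ and $\chi(y_i)$. The same argument with $r_2$ gives $\chi(z_j)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in case (1.1.a)}

\subsection{The subgroup $H$}
By symmetry we may suppose that $d_1\geq3$. Let $e_1,e_2$ be the standard basis of $(\Z/p)^2$. Send
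\[
 x\mapsto(e_1,0,0),\qquad y_1\mapsto(0,e_1,0),\qquad y_2\mapsto(-e_2,0,0),\qquad y_3,z_1\mapsto(0,e_2,0),
\]
and send the other generators to the identity of $E_2$. By \eqref{eq:heiscomm}, $[x,y_1]$ goes to $(0,0,1)$, $[y_2,y_3]$ goes to $(0,0,-1)$, and all other factors of $r_1,r_2$ go to the identity. So this defines a homomorphism $\rho\colon G\to E_2$.

Let $H$ and $\varphi$ be attached to $\rho$, and put $w=[x,y_1]$. Then $G/H\simeq(\Z/p)^2$, the subgroup $H$ contains every generator except $y_1,y_3,z_1$, and
\[
 y_3H=z_1H,\qquad w\in H,\qquad\varphi(w)=1.
\]

\begin{lem}\label{lem:a}
One has $w^p\in H'$.
\end{lem}

\begin{proof}
We compute in $G/H'$, where the defining relations become
\[
 w[y_2,y_3]=1\qquad\text{and}\qquad[x,z_1]=1.
\]
The action on $H/H'$ factors through $G/H$ (see \S~\ref{ssec:not}). Since $z_1$ fixes $x$, so does $y_3$. Since $G/H$ is abelian, $y_3$ also fixes $x^{y_1}$, and hence it fixes $w=x^{-1}x^{y_1}$. The first relation says that $y_2^{y_3}=y_2w^{-1}$, and iterating gives $y_2^{y_3^p}=y_2w^{-p}$. But $y_3^p$ lies in $H$, so it fixes $y_2$. Therefore $w^p=1$ in $G/H'$.
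\end{proof}

\subsection{The character $\varphi$ has no lift}
Suppose that $c$ is a lift of $\varphi$. By Proposition~\ref{prop:chi} we have $\chi=0$, so $c\colon H\to\Z/p^2$ is a homomorphism. Lemma~\ref{lem:a} now yields
\[
 0=c(w^p)=p\,c(w)=p\varphi(w)=p\qquad\text{in }\Z/p^2,
\]
a contradiction. This proves case (1.1.a).\qed

\section{Proof of Theorem~\ref{thm:main} in case (1.1.b)}

\subsection{The subgroup $H$}
Write $y=y_1$ and $z=z_1$. Send
\[
 y\mapsto(1,1,0),\qquad z\mapsto(0,1,0),
\]
and send the other generators to the identity of $E_1$. As $p$ is odd, $E_1$ has exponent $p$, and every factor of $r_1,r_2$ goes to the identity. So this defines a homomorphism $\rho\colon G\to E_1$.

Let $H$ and $\varphi$ be attached to $\rho$, and put $w=[y,z]$. Then $H$ has index $p$, and by \eqref{eq:heiscomm}
\[
 x,w\in H,\qquad\varphi(w)=1.
\]
Let $K=H\cap\Ker(\chi)$, a normal subgroup of $G$. By Proposition~\ref{prop:chi}, $K$ contains $y^p$, $z^p$, $z^{-1}y$, and all $y_i,z_j$ with $i,j\geq2$.

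\begin{lem}\label{lem:b}
One has $[x,w]\in K'$.
\end{lem}

\begin{proof}
We compute in $G/K'$, where the defining relations become
\[
 y^x=y^{1-p}\qquad\text{and}\qquad z^x=z^{1-p}.
\]
Since $yK=zK$, the elements $y$ and $z$ act in the same way on $K/K'$ (see \S~\ref{ssec:not}). Now $y$ fixes $y^p$ and $z$ fixes $z^p$, so both $y^p$ and $z^p$ commute with both $y$ and $z$. Therefore
\[
 w^x=[y^{1-p},z^{1-p}]=[y,z]=w\qquad\text{in }G/K'.\qedhere
\]
\end{proof}

\subsection{The character $\varphi$ has no lift}
Suppose that $c$ is a lift of $\varphi$. We have $\chi(x)=1$ by Proposition~\ref{prop:chi}, and $\chi(w)=0$ because $w$ is a commutator. Lemma~\ref{lem:b} and Lemma~\ref{lem:lift}(i)--(ii) now yield
\[
 0=c([x,w])=p\left(\chi(x)\varphi(w)-\chi(w)\varphi(x)\right)=p\qquad\text{in }\Z/p^2,
\]
a contradiction. This proves case (1.1.b), and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{10}

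\bibitem{BQ}
S.~Blumer and C.~Quadrelli, \emph{Variations of Demushkin groups that are not absolute Galois groups}, preprint (2026), arXiv:2603.15464.

\bibitem{BQW}
S.~Blumer, C.~Quadrelli and Th.S.~Weigel, \emph{Oriented right-angled Artin pro-$\ell$ groups and maximal pro-$\ell$ Galois groups}, Int. Math. Res. Not. IMRN (2024), arXiv:2304.08123.

\bibitem{DCF}
C.~De Clercq and M.~Florence, \emph{Smooth profinite groups, I: geometrizing Kummer theory}, preprint (2020), arXiv:2009.11130.

\bibitem{D}
W.G.~Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem{EQ}
I.~Efrat and C.~Quadrelli, \emph{The Kummerian property and maximal pro-$p$ Galois groups}, J. Algebra \textbf{525} (2019), 284--310.

\bibitem{L}
J.P.~Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. \textbf{19} (1967), 106--132.

\bibitem{Q2}
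C.~Quadrelli, \emph{Two families of pro-$p$ groups that are not absolute Galois groups}, J. Group Theory \textbf{25} (2022), 25--62.

\bibitem{Q}
C.~Quadrelli, \emph{Chasing maximal pro-$p$ Galois groups via 1-cyclotomicity}, Mediterr. J. Math. \textbf{21} (2024), Paper No.~56, arXiv:2106.00335.

\bibitem{QW}
C.~Quadrelli and Th.S.~Weigel, \emph{Profinite groups with a cyclotomic $p$-orientation}, Doc. Math. \textbf{25} (2020), 1881--1916.

\bibitem{S}
J.-P.~Serre, \emph{Galois cohomology}, Springer Monographs in Mathematics, Springer, Berlin, 2002.

\end{thebibliography}

\end{document}
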